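\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Ai}{{\rm Ai}}
\newcommand{\Pa}[1]{${\rm P}_{\rm #1}$}

\begin{document}

\noindent
{\bf COMMUTING DIFFERENTIAL OPERATORS AND THE $\tau$-FUNCTIONS\\
OF ORTHOGONAL AND SYMPLECTIC GAP PROBABILITIES}

\begin{quote}\small
Forrester and Witte proved that gap probabilities of the classical orthogonal
ensembles, at finite $N$ and in the bulk, soft edge and hard edge limits, are
Painlev\'e $\tau$-functions. They also proved that the symplectic and unitary
gap probabilities are the mean and the product of two such functions. Their
proof transforms, case by case, Painlev\'e evaluations taken from earlier
papers. We give a proof that uses no earlier Painlev\'e evaluation. Each
function in the theorem is the Fredholm determinant of a kernel that commutes
with two Sturm--Liouville operators. Differentiating the two commutation
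relations once at the end of the gap gives a single differential equation,
whose first integrals are the required $\sigma$-forms of \Pa{II}, \Pa{III'},
\Pa{V} and \Pa{VI}.
\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The eigenvalues of a matrix ensemble with orthogonal, unitary or symplectic
symmetry ($\beta=1,2,4$) and weight $g$ have joint density proportional to
\[
\prod_{j=1}^N g(x_j)\prod_{1\le j<k\le N}|x_k-x_j|^\beta .
\]
Let $E_\beta(0;J;g;N)$ be the probability that none of them lies in $J$. The
classical weights that concern us are, for $\beta=1$ and $2$,
\begin{equation}\label{weights}
(g_1,g_2)=\begin{cases}
(e^{-x^2/2},\ e^{-x^2}),&\text{Gaussian}\\
(x^{(a-1)/2}e^{-x/2},\ x^ae^{-x}),\quad x>0,&\text{Laguerre}\\
((1-x^2)^{(a-1)/2},\ (1-x^2)^a),\quad |x|<1,&\text{symmetric Jacobi}\\
((1+x^2)^{-(\alpha+1)/2},\ (1+x^2)^{-\alpha}),&\text{Cauchy,}
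\end{cases}
\end{equation}
with $a>-1$ and $\alpha>N-1$. For $\alpha=N$ the substitution
$x=\tan(\theta/2)$ turns the Cauchy ensembles into Dyson's circular ensembles.
Circular gap probabilities will be written $E_\beta(0;(-\phi,\phi);N)$.

Three limits $N\to\infty$ also occur. In the bulk, $E^{\rm bulk}_\beta(s)$
refers to an interval of length $s$ at unit density. At the soft edge,
$E_\beta^{\rm soft}(s)$ refers to the Gaussian weight and
$J=(\sqrt{2N}+s/(\sqrt2N^{1/6}),\infty)$. At the hard edge,
$E_\beta^{\rm hard}(s)$ refers to the Laguerre weight and $J=(0,s/4N)$. For
$\beta=4$ the edge limits are taken with $N/2$ eigenvalues and the weights
$e^{-x^2}$ and $x^{a+1}e^{-x}$.

Each Painlev\'e equation is equivalent to a Hamiltonian system, and a function
of the time $t$ may be added to the Hamiltonian without changing the system. A
$\tau$-function is a function whose logarithmic derivative is the Hamiltonian
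evaluated on a solution. Suitably normalized, the Hamiltonian satisfies a second
order equation called the $\sigma$-form. Okamoto \cite{Ok} showed that,
conversely, every solution $S$ of the $\sigma$-form with $S''\not\equiv0$ arises
in this way. Our purpose is to give a simpler proof of the following result of
Forrester and Witte \cite{FW02}.

\medskip\noindent
{\bf Theorem.} {\it
{\rm(i)} For $N$ even, $E_1(0;(-s,s);g_1;N)$ is a $\tau$-function of \Pa{V} in
the Gaussian case, and of \Pa{VI} in the symmetric Jacobi and Cauchy cases. The
limits $E_1^{\rm bulk}$, $E_1^{\rm soft}$ and $E_1^{\rm hard}$ are
$\tau$-functions of \Pa{III'}, \Pa{II} and \Pa{V} respectively.

{\rm(ii)} For the circular ensembles, and in each of the three limits,
\begin{equation}\label{triple}
E_1=\tau^+,\qquad E_2=\tau^+\tau^-,\qquad E_4=\tfrac12(\tau^++\tau^-),
\end{equation}
where the Hamiltonians of $\tau^+$ and $\tau^-$ solve one differential equation
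with two different boundary conditions.}

\medskip\noindent
The arguments and parameters are given in (\ref{resG})--(\ref{resC}),
(\ref{resB}), (\ref{resS}), (\ref{resH}) and Section 3, with the
$\tau$-functions normalized as in \cite{FW02}.

The proof in \cite{FW02} rests on six Painlev\'e evaluations. Four are for the
Airy, Bessel, Laguerre and Jacobi kernels \cite{TW94,HS99,BD02}, and two are for
the orthogonal ensembles at the soft and hard edges \cite{TW96,Fo00}. A further
calculation with the transcendents is then made at each edge. Later, Ferrari and
Spohn \cite{FS05}, confirming a conjecture of Sasamoto, and Desrosiers and
Forrester \cite{DF06} wrote $E_1^{\rm soft}$ and $E_1^{\rm hard}$ as
determinants of Hankel operators. The identification of these determinants with
$\tau$-functions in \cite{DF06} is deduced from \cite{FW02}. For a
Riemann--Hilbert treatment of related determinants see \cite{Bo22}.

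Here the six evaluations are replaced by one calculation, in Section 2.1, which
needs only Green's formula and the chain rule. It works with the logarithmic
derivative of the determinant throughout, so the transcendents are never
introduced. It also explains (ii), since the kernels of $\tau^+$ and $\tau^-$
commute with the same two operators. Apart from Okamoto's theorem, we quote only
formulas that express gap probabilities as Fredholm determinants or in terms of
each other. These are stated where they are used, and none involves a nonlinear
differential equation.

The commuting operators themselves are well known
\cite{Ga61,Sl64,Gr83,TW94,Bl08}, and their construction from an anticommutator
is due to Perline \cite{Pe87}. They are normally used to study eigenvalues and
eigenfunctions, and we have not seen the $\sigma$-forms derived from them. The
closest method is that of Adler, Shiota and van Moerbeke \cite{ASV95} (see also
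\cite{HS99,Ru10}), who obtain third order equations for $\beta=2$ from the KP
equation and Virasoro constraints. Our (\ref{KP}) and (\ref{XY}) are elementary
counterparts of those two ingredients. The first integrals we use are of the
type studied by Chazy and Cosgrove \cite{Co00}.

\section{Orthogonal ensembles}

\subsection{Kernels commuting with two differential operators}

Let $m$ be a polynomial of degree at most two, $v$ a smooth function and
$\kappa$ a constant. Put
\begin{equation}\label{ML}
M=\partial\, m\,\partial+v,\qquad
L=\tfrac12(xM+Mx)+\kappa x^2=xM+m\partial+\tfrac12m'+\kappa x^2 .
\end{equation}
We say that a kernel $K(x,y)$ commutes with a differential operator $A$ if
$A_xK=A_yK$.

Our kernels are real, symmetric and analytic on $I\times I$, for an interval
$I$. The gap $J$ lies between a variable point $t\in I$ and an end $c$ of $I$,
in one of two ways.
\begin{itemize}
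\item $J=(0,t)$. Here $m=x+O(x^2)$, and for some $b>-1$ both $(xy)^{-b/2}K$ and
$v+b^2/(4x)$ are analytic at the origin. Call a function regular if it is
$x^{b/2}$ times a function smooth up to $0$.
\item $J=(t,\infty)$. Here $m$ and $v$ are polynomials, and $K$ and its
derivatives decay rapidly at $+\infty$. Call a smooth function regular if it and
its derivatives decay rapidly.
\end{itemize}
In both cases $M$ and $L$ preserve regular functions, and Green's formula for two
regular functions has no boundary term at $c$.

Each of our kernels is also a contraction on $L^2(I)$, being either a projection
or one of the unitary Airy and Hankel transforms. Its restriction $K_J$ to
$L^2(J)$ is compact, and $\|K_J\|<1$. Indeed, an eigenfunction $f$ of $K_J$ with
eigenvalue $\pm1$ would satisfy $Kf=\pm f$ on all of $I$, and the analytic
function $Kf$ would vanish outside $J$. So we may define
\[
D(t)=\det(1-K_J)>0,\qquad \sigma(t)=m(t)\frac{d}{dt}\log D(t).
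\]

\noindent
{\bf Proposition.} {\it If $K$ commutes with $M$ and $L$, then}
\begin{equation}\label{master}
m(m\sigma'')'+6m(\sigma')^2-4m'\sigma\sigma'+m''\sigma^2
+4P\sigma'-2P'\sigma+12\kappa m\sigma=0,\qquad P=m\,(v+2\kappa t).
\end{equation}

\noindent
{\it Proof.} The hypotheses are unchanged by $K\mapsto-K$, so we may let $K$ act
by the oriented integral $\int_t^c$ in both cases. The resolvent kernel is
defined for $x,y\in I$ by
\begin{equation}\label{res}
R(x,y)=K(x,y)+\int_t^cK(x,z)R(z,y)\,dz .
\end{equation}
It is symmetric, smooth in $(x,y,t)$ and regular in each of $x$ and $y$. We use
the classical formulas
\[
(\log D)'=R(t,t),\qquad \partial_tR(x,y)=-R(x,t)R(t,y),
\]
the second of which follows by differentiating (\ref{res}). Let $R_{jk}$ be the
value of $\partial_x^j\partial_y^kR$ at $x=y=t$, and let $r=R_{00}$. By the
chain rule,
\begin{align*}
r'&=2R_{10}-r^2,& R_{10}'&=R_{20}+R_{11}-rR_{10},\\
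R_{20}'&=R_{30}+R_{21}-rR_{20},& R_{11}'&=2R_{21}-R_{10}^2 .
\end{align*}
With $Z=R_{20}+R_{11}$, the first line gives $r''+3rr'+r^3=2Z$. Differentiating
this and eliminating $r''$ gives $r'''+6(r')^2=2Z'-6rZ+12R_{10}^2$. By the
second line this can be written
\begin{equation}\label{KP}
r'''+6(r')^2=4X'+6Y,\qquad X=2R_{20}-R_{11},\quad
Y=R_{21}-R_{30}+R_{10}^2-rR_{11}.
\end{equation}

The two commutation relations determine $X$ and $Y$. Suppose $K$ commutes with
$A=\partial\,p\,\partial+w$, and put $C=(A_x-A_y)R$. Apply $A_x-A_y$ to
(\ref{res}), replace $A_xK(x,z)$ by $A_zK(x,z)$, and use Green's formula. With
$\partial_1,\partial_2$ denoting derivatives in the first and second argument,
we get
\[
(1-K)C=p(t)\big[K(x,t)\,\partial_1R(t,y)-\partial_2K(x,t)\,R(t,y)\big].
\]
Inverting $1-K$ gives
\begin{equation}\label{comm}
(A_x-A_y)R(x,y)=p(t)\big[R(x,t)\,\partial_1R(t,y)-\partial_2R(x,t)\,R(t,y)\big].
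\end{equation}
Differentiate (\ref{comm}) once in $x$ and set $x=y=t$. Do this first for
$A=L-tM$, whose coefficient $p=(x-t)m$ vanishes at $t$, and then for $A=M$. With
$u=v+\frac12m''+2\kappa t$, the results are
\begin{equation}\label{XY}
mX=-2m'R_{10}-ur,\qquad mY=m'X+m''R_{10}+v'r .
\end{equation}
Since $2R_{10}=r'+r^2$, substitution in (\ref{KP}) gives an equation for $r$
alone,
\[
m^2\big(r'''+6(r')^2\big)+4mm'(r'+r^2)'+\big(mm''+2(m')^2\big)(r'+r^2)
+4mur'+(2m'u-2mu'+12\kappa m)r=0 .
\]
Multiplying by $m$ and putting $r=\sigma/m$ gives (\ref{master}).
\hfill$\square$

\medskip
The boundary condition is read off from the Neumann series of $R$. As $t\to c$,
\begin{equation}\label{BC}
\sigma(t)=\varepsilon\, m(t)\Big(K(t,t)+(1+o(1))\int_JK(t,z)^2\,dz\Big),
\end{equation}
where $\varepsilon=-1$ for $c=0$ and $\varepsilon=1$ for $c=\infty$.

In Sections 2.2 and 2.3 we will have $c=0$, $\kappa=0$ and $P$ a polynomial of
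degree at most two. Then (\ref{master}) can be integrated. Put
$U=t\sigma'-\sigma$, and for $p=p_0+p_1t+p_2t^2$ put
\[
[p]=p_0(\sigma')^2+p_1\sigma'U+p_2U^2
=p(\sigma')^2-p'\sigma\sigma'+\tfrac12p''\sigma^2,
\]
so that $[p]'=\sigma''(2p\sigma'-p'\sigma)$. We claim that
\begin{equation}\label{first}
(m\sigma'')^2+4\sigma'[m]+4[P]=0 .
\end{equation}
The derivative of the left side is $2\sigma''$ times the left side of
(\ref{master}), so it is constant. Scaling $J$ to $(0,1)$ in the Fredholm series
shows that, for small $t$, $D-1$ is $t^{b+1}$ times a convergent power series in
$t$ and $t^{b+1}$. Hence for $b>0$ each of $\sigma$, $\sigma'$ and $t\sigma''$
tends to $0$ with $t$, and the constant vanishes. Our kernels depend
analytically on $b>-1$. So do $D$ and its derivatives at a fixed $t$, and
therefore so does the constant. It thus vanishes for all $b>-1$.

\subsection{Finite $N$}

Let $N=2n$. For the three even weights in (\ref{weights}) it is known
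(\cite{Fo06}, \cite[Theorem 1]{BF16}) that
\begin{equation}\label{even1}
E_1(0;(-s,s);g_1;2n)=F_{-1/2},\qquad
F_b:=E_2\big(0;(0,s^2);x^bg_2(\sqrt x);n\big),
\end{equation}
the last ensemble being supported on $x>0$. Let $D^{\rm L}(t;b)$ and
$D^{\rm J}(t;a,b)$ denote $E_2(0;(0,t);g;n)$ for $g=x^be^{-x}$ on $(0,\infty)$
and for $g=x^b(1-x)^a$ on $(0,1)$. In the Gaussian, symmetric Jacobi and Cauchy
cases respectively,
\begin{equation}\label{Fb}
F_b=D^{\rm L}(s^2;b),\qquad D^{\rm J}(s^2;a,b),\qquad
D^{\rm J}\Big(\frac{s^2}{1+s^2};\alpha-2n-b,b\Big),
\end{equation}
the last by the substitution $x\mapsto x/(1+x)$.

Both $D^{\rm L}$ and $D^{\rm J}$ are Fredholm determinants of
$K=\sum_{k<n}\varphi_k(x)\varphi_k(y)$, where $\varphi_k$ is $\sqrt g$ times the
$k$th orthonormal polynomial. With $\mu=n+(a+b)/2$, the Laguerre and Jacobi
differential equations read $M\varphi_k=\lambda_k\varphi_k$, where respectively
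\begin{align*}
m&=x,& v&=n+\frac b2-\frac x4-\frac{b^2}{4x},& \lambda_k&=n-k-\tfrac12,\\
m&=x(1-x),& v&=\mu^2-\frac{b^2}{4x}-\frac{a^2}{4(1-x)},&
\lambda_k&=\mu^2-(\mu+k-n)(\mu+k-n+1).
\end{align*}
So $K$ commutes with $M$. Multiplication by $x$ has a symmetric tridiagonal
matrix $(x_{jk})$ in the basis $\varphi_k$, and for $\kappa=0$ the matrix of $L$
is $\frac12(\lambda_j+\lambda_k)x_{jk}$. As $\lambda_{n-1}+\lambda_n=0$, this
symmetric matrix preserves the span of $\varphi_0,\dots,\varphi_{n-1}$. So $K$
commutes with $L$ too, and (\ref{first}) holds with $P=mv$.

In the Laguerre case (\ref{first}) reads
\[
(t\sigma'')^2+4(\sigma')^2U-U^2+(4n+2b)\sigma'U-b^2(\sigma')^2=0 .
\]
This is the $\sigma$-form of \Pa{V},
\begin{equation}\label{sV}
(tS'')^2-\Big(S-tS'+2(S')^2+S'\sum_{k=0}^3\nu_k\Big)^2
+4\prod_{k=0}^3(S'+\nu_k)=0,
\end{equation}
with $S=\sigma$ and $\nu=(0,0,n+b,n)$. Hence $D^{\rm L}=\tau_{\rm V}(t;\nu)$,
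where $t(\log\tau_{\rm V})'=S$.

In the Jacobi case (\ref{first}) reads
\begin{equation}\label{jac}
(t(1-t)\sigma'')^2+4(\sigma'+\mu^2)U(\sigma'-U)
-b^2\sigma'(\sigma'-U)-a^2\sigma'U=0 .
\end{equation}
The $\sigma$-form of \Pa{VI} and its $\tau$-function are given by
\begin{gather}
S'(t(1-t)S'')^2+\big\{S'[2S-(2t-1)S']+b_1b_2b_3b_4\big\}^2
=\prod_{k=1}^4(S'+b_k^2),\label{sVI}\\
t(t-1)(\log\tau_{\rm VI})'=S+b_1b_2t-\tfrac12(b_1b_2+b_3b_4).\nonumber
\end{gather}
Take $(b_1,\dots,b_4)=(\mu,\mu,\frac{a+b}2,\frac{a-b}2)$ and
$S=-\sigma-\mu^2t+\frac12(\mu^2+b_3b_4)$. The braces in (\ref{sVI}) then equal
$S'(2U-\sigma')-b_3b_4\sigma'$, and the right side equals
$(\sigma')^2(S'+b_3^2)(S'+b_4^2)$. The difference of the two sides is $S'$ times
the left side of (\ref{jac}). Hence
\begin{equation}\label{DJ}
D^{\rm J}(t;a,b)=\tau_{\rm VI}\big(t;\mu,\mu,\tfrac{a+b}2,\tfrac{a-b}2\big).
\end{equation}

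In both cases the boundary condition is $\sigma\sim-tK(t,t)$, which is of exact
order $t^{b+1}$. In particular $S''\not\equiv0$ for $b=\pm\frac12$. From
(\ref{even1}) and (\ref{Fb}) we conclude that\footnote{The arXiv version of
\cite{FW02} has $N$ in place of $N/2$ in the parameters of (\ref{resG}), and
omits the minus sign in the Laguerre boundary condition.}
\begin{align}
E_1(0;(-s,s);e^{-x^2/2};N)&=
\tau_{\rm V}\big(s^2;0,0,\tfrac{N-1}2,\tfrac N2\big),\label{resG}\\
E_1(0;(-s,s);(1-x^2)^{(a-1)/2};N)&=
\tau_{\rm VI}\big(s^2;\tfrac{2N+2a-1}4,\tfrac{2N+2a-1}4,
\tfrac{2a-1}4,\tfrac{2a+1}4\big),\\
E_1(0;(-s,s);(1+x^2)^{-(\alpha+1)/2};N)&=
\tau_{\rm VI}\big(\tfrac{s^2}{1+s^2};\tfrac\alpha2,\tfrac\alpha2,
\tfrac{\alpha-N}2,\tfrac{\alpha-N+1}2\big).\label{resC}
\end{align}

\subsection{The bulk limit}

Let $D^{\rm B}(t;b)$ be the Fredholm determinant on $(0,t)$ of the Bessel kernel
\begin{equation}\label{bessel}
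K^{\rm B}(x,y)=\frac14\int_0^1\psi(x,z)\psi(y,z)\,dz,\qquad
\psi(x,z)=J_b(\sqrt{xz}).
\end{equation}
For $b=-\frac12$ and $b=\frac12$, the substitution $x\mapsto\pi^2x^2$ turns it
into the even and the odd part of the sine kernel. Gaudin's formula \cite{Ga61}
therefore reads $E_1^{\rm bulk}(2s)=D^{\rm B}(\pi^2s^2;-\frac12)$.

Take $m=x$, $v=\frac14-b^2/(4x)$ and $\kappa=0$. Bessel's equation gives
$M_x\psi=\frac14(1-z)\psi$, so $K^{\rm B}$ commutes with $M$. It also shows that
$W=z[\psi_z(x,z)\psi(y,z)-\psi(x,z)\psi_z(y,z)]$ satisfies
$W_z=-\frac14(x-y)\psi(x,z)\psi(y,z)$. Since $x\psi_x=z\psi_z$, we find
\[
(L_x-L_y)\,\psi(x,z)\psi(y,z)=-\partial_z\big((1-z)W\big).
\]
This integrates to zero over $(0,1)$, so $K^{\rm B}$ commutes with $L$.

Now $P=(t-b^2)/4$, and with $S=-\sigma$ equation (\ref{first}) is the case
$v_1=v_2=b$ of
\begin{equation}\label{sIII}
(tS'')^2-v_1v_2(S')^2+S'(4S'-1)(S-tS')=\tfrac1{64}(v_1-v_2)^2 .
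\end{equation}
This is the $\sigma$-form of \Pa{III'}, with Okamoto's time equal to $t/4$, and
its $\tau$-function is defined by $-t(\log\tau_{\rm III'})'=S$. Thus
$D^{\rm B}(t;b)=\tau_{\rm III'}(t;b,b)$, and
\begin{equation}\label{resB}
E_1^{\rm bulk}(2s)=\tau_{\rm III'}\big(\pi^2s^2;-\tfrac12,-\tfrac12\big).
\end{equation}
For $b=\mp\frac12$ the boundary condition (\ref{BC}) is
\begin{equation}\label{BCB}
S(t)\sim\frac{\sqrt t}{2\pi}\Big(1\pm\frac{\sin2\sqrt t}{2\sqrt t}\Big),
\qquad t\to0^+,
\end{equation}
which also shows that $S''\not\equiv0$.

\subsection{The largest eigenvalue at the soft edge}

At both edges we start from the formulas \cite[(3.5), (3.18)]{Fo00}
\begin{equation}\label{rank1}
E_2=\det(1-\mathcal K),\qquad E_1^2=\det(1-\mathcal K-\xi\otimes\eta),
\end{equation}
where $\xi\otimes\eta$ has kernel $\xi(x)\eta(y)$. They are the Fredholm
expansions for the unitary ensemble and for alternate eigenvalues of two
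superimposed orthogonal ensembles. At the soft edge the operators act on
$(s,\infty)$, and
\[
\mathcal K=\int_0^\infty\Ai(x+z)\Ai(y+z)\,dz,\qquad \xi=\Ai(x),\qquad
\eta=1-\int_y^\infty\Ai(z)\,dz .
\]
At the hard edge they act on $(0,s)$, $\mathcal K$ is (\ref{bessel}) with $b=a$,
and
\[
\xi=J_a(\sqrt x),\qquad
\eta=\frac1{2\sqrt y}\Big(1-\int_0^{\sqrt y}J_a(z)\,dz\Big).
\]

We first deduce the determinant formulas of \cite{FS05,DF06}. Substitute
$x\mapsto s+x$ at the soft edge and $x\mapsto se^{-2x}$ at the hard edge, and
put respectively
\[
f(x)=\Ai(s+x),\qquad f(x)=\sqrt s\,e^{-x}J_a(\sqrt s\,e^{-x}).
\]
Let $V$, $\dot V$ and $T$ have kernels $f(x+y)$, $f'(x+y)$ and $1_{x<y}$ on
$(0,\infty)$. In both cases $\mathcal K$ becomes $V^2$, and $\xi(x)\eta(y)$
becomes $f(x)(1-\int_y^\infty f)$. Now $\dot VT$ has kernel $f(x+y)-f(x)$, and
$T\dot V=-V$. Therefore
\[
1-\mathcal K-\xi\otimes\eta=(1+\dot VT)(1-V),\qquad
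\det(1+\dot VT)=\det(1+T\dot V)=\det(1-V).
\]
To justify this, note that $f$ and its derivatives are $O(e^{-\gamma x})$ for
some $\gamma>0$, and work in $L^2(e^{\gamma x}dx)$. This amounts to multiplying
each kernel by $e^{\gamma(x-y)/2}$, which changes no Fredholm series. Then $T$ is
bounded. The kernels of $V$ and $\dot V$ decay exponentially with all their
derivatives, so these operators are trace class. (The factorization is that of
\cite{FS05}. Exchanging $\dot V$ and $T$ replaces the differentiation in $s$
used there and in \cite{DF06}.) Since $\|V\|<1$, we obtain at both edges
\begin{equation}\label{hankel}
E_1=\det(1-V),\qquad E_2=\det(1-V)\det(1+V).
\end{equation}

At the soft edge, a linear change of variable shows that
$\det(1\mp V)=D(s)$ for the kernel
\[
K(x,y)=\pm\tfrac12\Ai\Big(\frac{x+y}2\Big)\quad\text{on }(t,\infty).
\]
Here $K_x=K_y$ and $K_{xx}=K_{yy}=\frac18(x+y)K$. So $K$ commutes with $M$ and
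$L$ for $m=1$, $v=0$, $\kappa=-\frac18$, and (\ref{master}) becomes
\[
\sigma'''+6(\sigma')^2-t\sigma'-\sigma=0 .
\]
In terms of $S=\sigma+\kappa t^2$ this is $S'''+6(S')^2+2tS'-S=0$. Multiplying
by $2S''$ and integrating gives
\begin{equation}\label{sII}
(S'')^2+4(S')^3+2S'(tS'-S)=\tfrac1{16}.
\end{equation}
The constant is the value of the left side at $S=-t^2/8$, because $\sigma$ and
its derivatives decay rapidly as $t\to\infty$. For the same reason
$S''\not\equiv0$.

The $\sigma$-form of the \Pa{II} equation $q''=2q^3+tq+\alpha$ is (\ref{sII})
with right side $\frac14(\alpha+\frac12)^2$. So for either sign
$\sigma=S+t^2/8$ is a Hamiltonian of \Pa{II} with $\alpha=0$. Writing
$(\log\tau_{\rm II}^\pm)'=\sigma$, we have
\begin{equation}\label{resS}
\det(1\mp V)=\tau^\pm_{\rm II}(s),\qquad E_1^{\rm soft}(s)=\tau^+_{\rm II}(s).
\end{equation}
By (\ref{BC}) the boundary conditions are
\begin{equation}\label{BCS}
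\sigma(t)\sim\pm\tfrac12\Ai(t)+\tfrac12\big(\Ai'(t)^2-t\,\Ai(t)^2\big),
\qquad t\to\infty .
\end{equation}

\subsection{The smallest eigenvalue at the hard edge}

At the hard edge, taking $\sqrt s\,e^{-2x}$ as the new variable shows that
$\det(1\mp V)=D(\sqrt s)$ for the kernel
\[
K(x,y)=\pm\tfrac12J_a(\sqrt{xy})\quad\text{on }(0,t).
\]
Take $m=x$ and $v=-x/4-a^2/(4x)$. Bessel's equation gives
$M_xK=M_yK=-\frac14(x+y)K$. Since $xK_x=yK_y$, the kernel also commutes with $L$
for $\kappa=\frac14$. So (\ref{master}) becomes
\[
t(t\sigma'')'+6t(\sigma')^2-4\sigma\sigma'+(t^2-a^2)\sigma'+2t\sigma=0,
\]
and by (\ref{BC}) the boundary conditions are
\begin{equation}\label{BCH}
\sigma(t)\sim\mp\tfrac12tJ_a(t)
-\tfrac14t^2\big(J_a(t)^2-J_{a+1}(t)J_{a-1}(t)\big),\qquad t\to0^+ .
\end{equation}

As at the soft edge we add $\kappa t^2$. With $h=\sigma+t^2/4$, and now
$U=th'-h$, the equation is
\[
t(th'')'+6t(h')^2-4hh'-4tU-a^2h'+\tfrac12(a^2-1)t=0 .
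\]
Multiplying by $2h''$ and integrating gives
\begin{equation}\label{hard}
(th'')^2+\big(4(h')^2-4U+a^2-1\big)U-a^2(h')^2=0,
\end{equation}
where the constant vanishes by the argument given for (\ref{first}). Define
\begin{equation}\label{Shard}
S(2t)=\sigma(t)+\frac{t^2}4-\frac{a-1}2\,t+\frac{a(a-1)}4,\qquad
\nu=\Big(0,\frac a2,\frac{a-1}2,-\frac12\Big).
\end{equation}
Four times the left side of (\ref{sV}), evaluated at $2t$, is
\[
(th'')^2-\Big((h')^2-2U+\frac{a^2-1}4\Big)^2
+\Big((h')^2-\frac{(a-1)^2}4\Big)\Big((h')^2-\frac{(a+1)^2}4\Big),
\]
and this expands to the left side of (\ref{hard}). So for either sign $\sigma/t$
is a Hamiltonian of \Pa{V} with time $2t$. In the notation
$\nu_k=v_{k+1}-v_1$ of \cite{FW02}, the parameters are
$v_1=-v_3=-\frac14(a-1)$ and $v_2=-v_4=\frac14(a+1)$. Writing
$t(\log\tilde\tau_{\rm V}^\pm)'=\sigma$, we have
\begin{equation}\label{resH}
\det(1\mp V)=\tilde\tau^\pm_{\rm V}(\sqrt s),\qquad
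E_1^{\rm hard}(s)=\tilde\tau^+_{\rm V}(\sqrt s).
\end{equation}

It remains to treat $S''\equiv0$, which Okamoto's theorem excludes. By
(\ref{BCH}) this can happen only for the upper sign with $a=0$ or $1$, when
$S=0$, and for the lower sign with $a=0$, when $S(t)=t/2$. The Hamiltonian
$H=S/t$ belonging to (\ref{sV}) is given by
\[
tH=q(qp-\nu_2)(qp-\nu_3)+p(qp-\nu_1)-2(qp)^2+(\nu_1+\nu_2+\nu_3-t)qp .
\]
It is divisible by $p$ when $a=1$ and by $q$ when $a=0$. So there are solutions
with $p\equiv0$, respectively $q\equiv0$, and they give $S=0$. For $a=0$, in the
canonical coordinates $\tilde q=1/q$ and $\tilde p=q(\nu_2-qp)$, the function
$tH-t/2$ is a polynomial divisible by $\tilde q$. The solutions with
$\tilde q\equiv0$ give $S=t/2$. This completes the proof of part (i).

\section{Symplectic ensembles}

For the circular ensembles and in the bulk \cite{MD63}, and at both edges
\cite{FR01}, one has
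\begin{equation}\label{DM}
E_4=\tfrac12\big(E_1+E_2/E_1\big).
\end{equation}
On the circle $E_4$ refers to $n$ eigenvalues and $E_1,E_2$ to $2n$ eigenvalues.
In the bulk $E_4$ refers to length $s$ and $E_1,E_2$ to length $2s$. At the
edges all three have the same argument. To prove (\ref{triple}) it is therefore
enough to show that $E_1=\tau^+$ and $E_2=\tau^+\tau^-$.

\subsection{Finite $N$}

Splitting the unitary kernel of an even weight into its even and odd parts gives
\cite{Fo06}
\[
E_2(0;(-s,s);g_2;2n)=F_{-1/2}\,F_{1/2}.
\]
Take the Cauchy weight with $\alpha=2n$ and $s=\tan(\phi/2)$. By (\ref{Fb}) and
(\ref{DJ}), $F_{\mp1/2}$ equals
\[
\tau^\pm=\tau_{\rm VI}\big(\sin^2(\phi/2);n,n,0,\pm\tfrac12\big).
\]
With (\ref{even1}) and (\ref{DM}), this proves (\ref{triple}) for
$E_1(0;(-\phi,\phi);2n)$, $E_2(0;(-\phi,\phi);2n)$ and $E_4(0;(-\phi,\phi);n)$.
Both Hamiltonians are governed by (\ref{jac}) with $\mu=n$ and
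$a^2=b^2=\frac14$. They are distinguished by (\ref{BC}), according to which
$\sigma$ is of order $t^{1/2}$ for $\tau^+$ and $t^{3/2}$ for $\tau^-$.

\subsection{The bulk limit}

The same splitting of the sine kernel gives
$E_2^{\rm bulk}(2s)=D^{\rm B}(\pi^2s^2;-\frac12)D^{\rm B}(\pi^2s^2;\frac12)$.
So (\ref{triple}) holds for $E_1^{\rm bulk}(2s)$, $E_2^{\rm bulk}(2s)$ and
$E_4^{\rm bulk}(s)$, with
\[
\tau^\pm=\tau_{\rm III'}\big(\pi^2s^2;\mp\tfrac12,\mp\tfrac12\big).
\]
Equation (\ref{sIII}) is the same for both signs, and the boundary conditions
are (\ref{BCB}).

\subsection{The soft and hard edges}

By (\ref{hankel}), (\ref{resS}) and (\ref{resH}), the formulas (\ref{triple})
hold with $\tau^\pm=\tau_{\rm II}^\pm(s)$ at the soft edge and
$\tau^\pm=\tilde\tau_{\rm V}^\pm(\sqrt s)$ at the hard edge. At the soft edge
the common equation is (\ref{sII}), with boundary conditions (\ref{BCS}). At the
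hard edge it is (\ref{sV}) with (\ref{Shard}), and the boundary conditions are
(\ref{BCH}). This completes the proof of part (ii).

The table lists the four pairs of kernels, with the data that each pair shares
in (\ref{master}).

\begin{center}\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l|l|c|c|c|c|}\hline
&kernel of $\tau^\pm$&$m$&$P$&$\kappa$&system\\ \hline
Circular&Jacobi, $a=-b=\pm\frac12$&$t(1-t)$&$n^2t(1-t)-\frac1{16}$&$0$&\Pa{VI}\\
Bulk&Bessel, $b=\mp\frac12$&$t$&$\frac14t-\frac1{16}$&$0$&\Pa{III'}\\
Soft edge&$\pm\frac12\Ai(\frac{x+y}2)$&$1$&$-\frac14t$&$-\frac18$&\Pa{II}\\
Hard edge&$\pm\frac12J_a(\sqrt{xy})$&$t$&$\frac14(t^2-a^2)$&$\frac14$&\Pa{V}\\
\hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}\small

\bibitem{ASV95} M.~Adler, T.~Shiota and P.~van Moerbeke, Random matrices, vertex
operators and the Virasoro algebra, {\it Phys. Lett. A} {\bf 208} (1995), 67--78.

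\bibitem{Bl08} G.~Blower, Hankel operators that commute with second-order
differential operators, arXiv:0712.1013.

\bibitem{BF16} F.~Bornemann and P.J.~Forrester, Singular values and evenness
symmetry in random matrix theory, {\it Forum Math.} {\bf 28} (2016);
arXiv:1503.07383.

\bibitem{BD02} A.~Borodin and P.~Deift, Fredholm determinants, Jimbo--Miwa--Ueno
$\tau$-functions, and representation theory, {\it Comm. Pure Appl. Math.}
{\bf 55} (2002), 1160--1230.

\bibitem{Bo22} T.~Bothner, A Riemann--Hilbert approach to Fredholm determinants
of Hankel composition operators: scalar-valued kernels, arXiv:2205.15007.

\bibitem{Co00} C.M.~Cosgrove, Chazy classes IX--XI of third-order differential
equations, {\it Stud. Appl. Math.} {\bf 104} (2000), 171--228.

\bibitem{DF06} P.~Desrosiers and P.J.~Forrester, Relationships between
$\tau$-function and Fredholm determinant expressions for gap probabilities in
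random matrix theory, {\it Nonlinearity} {\bf 19} (2006); arXiv:math-ph/0604027.

\bibitem{FS05} P.L.~Ferrari and H.~Spohn, A determinantal formula for the GOE
Tracy--Widom distribution, {\it J. Phys. A} {\bf 38} (2005), L557--L561.

\bibitem{Fo00} P.J.~Forrester, Painlev\'e transcendent evaluation of the scaled
distribution of the smallest eigenvalue in the Laguerre orthogonal and
symplectic ensembles, arXiv:nlin/0005064.

\bibitem{Fo06} P.J.~Forrester, Evenness symmetry and inter-relationships between
gap probabilities in random matrix theory, {\it Forum Math.} {\bf 18} (2006),
711--743.

\bibitem{FR01} P.J.~Forrester and E.M.~Rains, Interrelationships between
orthogonal, unitary and symplectic matrix ensembles, in {\it Random Matrix
Models and Their Applications}, MSRI Publ. {\bf 40} (2001), 171--207.

\bibitem{FW02} P.J.~Forrester and N.S.~Witte, $\tau$-function evaluation of gap
probabilities in orthogonal and symplectic matrix ensembles, {\it Nonlinearity}
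{\bf 15} (2002); arXiv:math-ph/0203049.

\bibitem{Ga61} M.~Gaudin, Sur la loi limite de l'espacement des valeurs propres
d'une matrice al\'eatoire, {\it Nucl. Phys.} {\bf 25} (1961), 447--458.

\bibitem{Gr83} F.A.~Gr\"unbaum, A new property of reproducing kernels for
classical orthogonal polynomials, {\it J. Math. Anal. Appl.} {\bf 95} (1983),
491--500.

\bibitem{HS99} L.~Haine and J.-P.~Semengue, The Jacobi polynomial ensemble and
the Painlev\'e VI equation, {\it J. Math. Phys.} {\bf 40} (1999), 2117--2134.

\bibitem{MD63} M.L.~Mehta and F.J.~Dyson, Statistical theory of the energy levels
of complex systems V, {\it J. Math. Phys.} {\bf 4} (1963), 713--719.

\bibitem{Ok} K.~Okamoto, Studies on the Painlev\'e equations. I, {\it Ann. Mat.
Pura Appl.} {\bf 146} (1987), 337--381; II, {\it Japan. J. Math.} {\bf 13}
(1987), 47--76; III, {\it Math. Ann.} {\bf 275} (1986), 221--255; IV,
{\it Funkcial. Ekvac.} {\bf 30} (1987), 305--332.

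\bibitem{Pe87} R.K.~Perline, Discrete time-band limiting operators and commuting
tridiagonal matrices, {\it SIAM J. Algebraic Discrete Methods} {\bf 8} (1987),
192--195.

\bibitem{Ru10} I.~Rumanov, Universal structure and universal PDE for unitary
ensembles, arXiv:0910.4417.

\bibitem{Sl64} D.~Slepian, Prolate spheroidal wave functions, Fourier analysis
and uncertainty IV, {\it Bell System Tech. J.} {\bf 43} (1964), 3009--3057.

\bibitem{TW94} C.A.~Tracy and H.~Widom, Level-spacing distributions and the Airy
kernel, {\it Commun. Math. Phys.} {\bf 159} (1994), 151--174; Level spacing
distributions and the Bessel kernel, {\it ibid.} {\bf 161} (1994), 289--309;
Fredholm determinants, differential equations and matrix models, {\it ibid.}
{\bf 163} (1994), 33--72.

\bibitem{TW96} C.A.~Tracy and H.~Widom, On orthogonal and symplectic matrix
ensembles, {\it Commun. Math. Phys.} {\bf 177} (1996), 727--754.

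\end{thebibliography}
\end{document}
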